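\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isoparametric hypersurfaces in Randers-Minkowski spaces]
{A short proof of the classification of isoparametric hypersurfaces in Randers-Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short self-contained proof of the theorem of He, Yin
and Shen that the isoparametric hypersurfaces of a Randers-Minkowski space are
hyperplanes, Minkowski hyperspheres and $F^*$-Minkowski cylinders. The main
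step is the second derivative test for one entry of the Hessian of a squared
distance function. The proof is local and uses neither the Gauss-Codazzi
equations nor Cartan's formula. Segre's Euclidean classification is proved
along the way.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In Riemannian geometry, a function $f$ is called \emph{isoparametric} when
$|\nabla f|$ and $\Delta f$ are functions of $f$, and its regular level sets
are called \emph{isoparametric hypersurfaces}. In $\R^n$ these are pieces of
hyperplanes, spheres and round cylinders, by a theorem of B.~Segre
(\cite{Se}). The usual proof follows E.~Cartan (\cite{Ca}; see
\cite[Theorem 2.6]{CR}). One shows that the distinct principal curvatures
$k_1,\dots,k_g$, with multiplicities $m_1,\dots,m_g$, are constant, and derives
Cartan's formula
\begin{equation}\label{cartan}
\sum_{j\neq i}m_j\frac{k_ik_j}{k_i-k_j}=0,\qquad i=1,\dots,g.
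\end{equation}
This gives $g\le2$. The case $g=1$ is then settled by the classification of
umbilic hypersurfaces, and the case $g=2$ by studying a focal submanifold.

In Finsler geometry, the subject was introduced by Q.~He, S.~Yin and Y.~Shen
(\cite{HYS}) through the system
\begin{equation}\label{iso}
\left\{\begin{aligned}
&F(\nabla f)=\tilde a(f),\\
&\Delta f=\tilde b(f),
\end{aligned}\right.
\end{equation}
in which both the gradient and the Laplacian are nonlinear. Our aim is to give
a simpler proof of their classification theorem
\cite[Theorems 1.3 and 6.1]{HYS}. We allow $f$ to be defined on any open set
(see Section 2 for the definitions).

\begin{thm}\label{main}
Let $(V,F)$ be a Randers-Minkowski space of dimension $n\ge2$, with the
Busemann-Hausdorff or the Holmes-Thompson volume form. Then an isoparametric
hypersurface has at most two distinct principal curvatures. Each of its
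connected components is an open subset of a hyperplane, of a (reverse)
Minkowski hypersphere, or of a (reverse) $F^*$-Minkowski cylinder. A component
which is closed in $V$ is the whole hyperplane, hypersphere or cylinder.
\end{thm}

The converse \cite[Theorem 1.2]{HYS} takes a few more lines, and we include it.

\begin{thm}\label{converse}
In any Minkowski space with either of these volume forms, hyperplanes and
(reverse) Minkowski hyperspheres are isoparametric with one constant principal
curvature, and (reverse) $F^*$-Minkowski cylinders are isoparametric with two.
\end{thm}

The proof of Theorem \ref{main} in \cite{HYS} develops Gauss-Codazzi equations
for a non-metric connection. It obtains \eqref{cartan} under conditions on the
Cartan tensor and its derivative, checks these conditions for Randers norms,
and then treats $g=1$ and $g=2$ in turn. For \emph{complete} hypersurfaces with
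constant principal curvatures, J.~Ge and H.~Ma (\cite{GM}) had obtained the
classification for all Minkowski norms, from curvature foliations, focal
submanifolds and an identity of Cartan type; see also \cite{HCYR}. The closest
work to ours is that of He, Dong and Yin (\cite{HDY}) and of Xu, Matveev, Yan
and Zhang (\cite{XMYZ}). They use Zermelo navigation (\cite{BRS}) to transfer
the problem to Riemannian geometry, which leaves the difficulty in Segre's
theorem. K.~Brustad (\cite{Br}) gave an analytic proof of Segre's theorem,
working with the eigenprojections of the Hessian of a distance function.

We keep the navigation step of \cite{HDY}, and we keep Cartan's argument for the
constancy of the principal curvatures, in the form given in \cite{GM}. Our
contribution is the proof of the Euclidean step, Theorem \ref{segre}. Let $s$
be the distance along the normal lines, measured from the last focal point. The
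eigenvalues of the Hessian of $u=s^2/2$ lie in $[0,1]$, and $1$ is attained in
a tangent direction. The second derivative test then shows, in the single line
\eqref{test}, that the Hessian is a projection. It follows that $u$ is a
quadratic polynomial, which gives the equation of the hypersurface. Thus we need
no structure equations, no form of \eqref{cartan}, no curvature foliations or
focal submanifolds, and no derivatives of eigenvectors. Spheres and cylinders
are treated together.

The tools in this step are classical. Testing an eigenvalue where it is extremal
goes back to Hilbert's proof of Liebmann's theorem, and is familiar for Hessians
in elliptic equations (e.g.\ \cite{CF}). Taking the Laplacian of a squared norm
is Bochner's device, applied to hypersurfaces in \cite{NS}. The Hessian of the
squared distance is studied in \cite{AS}. We are not aware of an earlier proof
of Segre's theorem which combines them in this way.

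Section 2 fixes the notation, and Section 3 contains the Euclidean step. Section
4 deals with general Minkowski spaces and proves Theorem \ref{converse}.
Theorem \ref{main} is proved in Section 5.

\section{\textbf{Preliminaries}}

\subsection{Minkowski spaces}
Let $F$ be a Minkowski norm, not necessarily reversible, on an $n$-dimensional
vector space $V$. We use linear coordinates, sum repeated indices $i,j,k$ from
$1$ to $n$, and write $D$ for ordinary differentiation. The only fact we take
from Finsler geometry is Legendre duality (\cite[Chapter 3]{Sh}): the function
$F^*(\xi)=\max_{F(y)\le1}\xi(y)$ is a Minkowski norm on $V^*$, its dual is $F$,
and
\begin{equation}\label{legendre}
F^*(dF_y)=1,\qquad F^*_{\xi_i}(dF_y)=\frac{y^i}{F(y)},\qquad y\neq0.
\end{equation}

Where $df\neq0$, the unit normal of the level sets of $f$ and the gradient of
$f$ are
\begin{equation}\label{normal}
\n=F^*_{\xi_i}(df)\frac{\partial}{\partial x^i},\qquad \nabla f=F^*(df)\,\n.
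\end{equation}
By duality and Euler's identity, $F(\n)=1$ and $F(\nabla f)=F^*(df)=df(\n)$.
The Busemann-Hausdorff and Holmes-Thompson volume forms are constant multiples
of $dx^1\wedge\dots\wedge dx^n$. For both of them, therefore,
$\Delta f=\dv\nabla f$ with the ordinary divergence.

The Chern connection of $(V,F)$ is $D$. So the shape operator of a level set $N$
is the endomorphism $X\mapsto-D_X\n$ of $TN$. Its eigenvalues
$k_1,\dots,k_{n-1}$ are the \emph{principal curvatures} of $N$.

\begin{defn}\label{def}
Let $f$ be smooth on an open set $\Omega\subset V$, with $df\neq0$. We call $f$
\emph{isoparametric} if \eqref{iso} holds for a smooth function $\tilde a$ and
a continuous function $\tilde b$ on $f(\Omega)$. Its nonempty level sets are
\emph{isoparametric hypersurfaces}.
\end{defn}

In \cite[Definition 4.1]{HYS}, $f$ is continuous on $V$ and may have critical
points and a closed singular set of measure zero. Removing these gives a
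function as in Definition \ref{def}. A level set which avoids them is closed in
$V$, so the last assertion of Theorem \ref{main} applies to its components.

\subsection{Hyperspheres and cylinders}
For a subspace $\bar V^*\subset V^*$ of dimension $m\geq2$, put
\begin{equation}\label{Ftilde}
\tilde F(y)=\max_{\xi\in\bar V^*\setminus\{0\}}\frac{\xi(y)}{F^*(\xi)},\qquad y\in V.
\end{equation}
Choose coordinates in which $\bar V^*$ is spanned by $dx^1,\dots,dx^m$. Then
$\tilde F$ depends only on $\bar y=(y^1,\dots,y^m)$, and it is the Minkowski
norm on $\R^m$ dual to $F^*|_{\bar V^*}$. For $x_0\in V$ and $r\neq0$, the set
\begin{equation}\label{model}
Z=\Big\{x\in V:\ \tilde F\Big(\frac{x-x_0}{r}\Big)=1\Big\}
\end{equation}
is a connected hypersurface, diffeomorphic to $\mathbb S^{m-1}\times\R^{n-m}$.
If $m=n$, then $\tilde F=F$ and $Z$ is a \emph{Minkowski hypersphere} of radius
$|r|$. If $m<n$, then $Z$ is an \emph{$F^*$-Minkowski cylinder} of radius $|r|$.
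In either case $Z$ is called \emph{reverse} when $r<0$.

\section{\textbf{Euclidean hypersurfaces with constant principal curvatures}}

In this section $Du$, $D^2u$ and $\Delta_0u$ denote the Euclidean gradient,
Hessian and Laplacian. We prove Segre's theorem in the following form.

\begin{thm}\label{segre}
Let $N$ be a connected smooth hypersurface of Euclidean space $\R^n$, with unit
normal field $\nu$. Suppose that the eigenvalues of $d\nu:T_pN\to T_pN$, counted
with multiplicity, are independent of $p$ and not all zero. Then the nonzero
eigenvalues have a common value $1/r$, and there are a point $q$ and an
orthogonal projection $P$ of rank at least $2$ such that
\begin{equation}\label{cylinder}
P(p-q)=r\,\nu(p),\qquad p\in N.
\end{equation}
\end{thm}

\begin{proof}
Write the nonzero eigenvalues as $1/r_1,\dots,1/r_{m-1}$, where the numbers
$r_1\le\dots\le r_{m-1}$ may have either sign. Put $r=r_1$ and
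$c_a=r_a-r\ge0$, so that $c_1=0$.

\smallskip
\emph{Step 1: a squared distance function.} Define
\[
\Phi(p,s)=p+(s-r)\nu(p),\qquad p\in N,\quad s>0.
\]
At any point $p$, take an orthonormal eigenbasis $e_1,\dots,e_{n-1}$ of $d\nu$,
with eigenvalues $1/r_a$ for $a<m$ and $0$ for $a\ge m$. Then
\begin{equation}\label{dPhi}
d\Phi(\partial_s)=\nu,\qquad
d\Phi(e_a)=\frac{s+c_a}{r_a}\,e_a\ \ (a<m),\qquad
d\Phi(e_a)=e_a\ \ (a\ge m),
\end{equation}
so $d\Phi$ is invertible. Fix $p_0\in N$ and a connected product neighborhood of
$(p_0,1)$ which $\Phi$ maps diffeomorphically onto an open set $U\subset\R^n$.
Define $u$ on $U$ by $u(\Phi(p,s))=s^2/2$. By \eqref{dPhi},
\begin{equation}\label{grad}
Du(\Phi(p,s))=s\,\nu(p).
\end{equation}
Differentiating \eqref{grad} and using \eqref{dPhi} again, we find at
$\Phi(p,s)$ that
\begin{equation}\label{hess}
D^2u\,\nu=\nu,\qquad
D^2u\,e_a=\frac{s}{s+c_a}\,e_a\ \ (a<m),\qquad
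D^2u\,e_a=0\ \ (a\ge m).
\end{equation}
Hence, on all of $U$,
\[
D^2u\le I\quad\text{and}\quad\Delta_0u=\psi(u),\qquad\text{where}\quad
\psi\Big(\frac{s^2}{2}\Big)=1+\sum_{a<m}\frac{s}{s+c_a}.
\]

\smallskip
\emph{Step 2: the second derivative test.} Let $e$ be the vector $e_1$ at $p_0$,
regarded as a constant vector, and let $u_e,u_{ee}$ be the derivatives of $u$ in
this direction. At the point $z=\Phi(p_0,1)$ we have $u_e=0$ by \eqref{grad},
and $u_{ee}=1$ because $c_1=0$. Since $u_{ee}\le1$ on $U$, the function
$u_{ee}$ has a maximum at $z$. Therefore, at $z$,
\begin{equation}\label{test}
0\ge\Delta_0(u_{ee})=(\psi(u))_{ee}=\psi''(u)\,u_e^2+\psi'(u)\,u_{ee}
=\sum_{a<m}\frac{c_a}{(1+c_a)^2}.
\end{equation}
All the $c_a$ are nonnegative, so they all vanish. That is, $r_a=r$ for $a<m$.

\smallskip
\emph{Step 3: the function $u$ is quadratic.} By \eqref{hess}, $D^2u$ is now an
orthogonal projection of rank $m$ at every point of $U$. In particular
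$\Delta_0u=m$ and $\sum_{i,j}u_{ij}^2=m$. By the first identity each $u_{ij}$ is
harmonic. Applying $\Delta_0$ to the second then gives
$\sum_{i,j,k}u_{ijk}^2=0$. Thus $D^2u$ is a constant projection $P$, and
$Du(x)=Px-q$ for a constant vector $q$. Since $P\nu=\nu$, equation \eqref{grad}
becomes
\[
q=Pp-r\nu(p)\qquad\text{for $p\in N$ near $p_0$}.
\]
This shows that $Pq=q$ and gives \eqref{cylinder} near $p_0$.

Finally, by \eqref{hess}, $P$ is the projection onto $\R\nu(p)+d\nu(T_pN)$.
Together with the formula for $q$, this defines $P$ and $q$ as functions of $p$
on all of $N$. We have shown that they are locally constant, so they are
constant.
\end{proof}

\begin{rem}
The focal points on the line $s\mapsto p+(s-r)\nu(p)$ lie at $s=-c_a\le0$. The
choice $r=\min r_a$ places $U$ beyond all of them. It is responsible both for
the bound $D^2u\le I$ and for the sign of the terms in \eqref{test}. The set $U$
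need not meet $N$, and no completeness is required.
\end{rem}

\section{\textbf{Isoparametric functions on Minkowski spaces}}

In this section $F$ is an arbitrary Minkowski norm.

\subsection{Constancy of the principal curvatures}

\begin{lem}\label{constant}
The principal curvatures of an isoparametric hypersurface $N=f^{-1}(t_0)$,
counted with multiplicity, are the same at all points of $N$.
\end{lem}

\begin{proof}
Near $N$ put $\rho=\int_{t_0}^{f}dt/\tilde a(t)$. Then $F^*(d\rho)=1$,
$\n^i=F^*_{\xi_i}(d\rho)$ and $d\rho(\n)=1$. Since $f$ is a function of $\rho$,
there is a continuous function $B$ with
\[
\dv\n=\dv\frac{\nabla f}{\tilde a(f)}
=\frac{\tilde b(f)}{\tilde a(f)}-\tilde a'(f)=B(\rho).
\]
Differentiating $F^*(d\rho)=1$ gives $\rho_{jk}\n^k=0$, whence
$(D_{\n}\n)^i=F^*_{\xi_i\xi_j}(d\rho)\rho_{jk}\n^k=0$. So the integral curves
of $\n$ have constant velocity. For $x$ near a given $p\in N$ and small $s$, it
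follows that
\[
\n(x+s\n(x))=\n(x),\qquad\rho(x+s\n(x))=\rho(x)+s.
\]
Let $A=D\n(p)$, an endomorphism of $V$. Differentiating the first identity at
$x=p$ gives $D\n(p+s\n(p))=A(I+sA)^{-1}$. Taking traces, we obtain
\[
B(s)=\tr\big(A(I+sA)^{-1}\big)=\frac{d}{ds}\log\det(I+sA).
\]
Now $A\n=0$, and $-A$ restricts to the shape operator on $T_pN$. Hence, for
small $s$,
\begin{equation}\label{det}
\prod_{a=1}^{n-1}\big(1-sk_a(p)\big)=\det(I+sA)=\exp\int_0^sB(t)\,dt.
\end{equation}
The polynomial on the left is therefore independent of $p$.
\end{proof}

\subsection{The model hypersurfaces}
This subsection is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{converse}]
A nonzero linear function has constant gradient. So hyperplanes are
isoparametric, and their principal curvatures vanish.

Let $Z$ be as in \eqref{model}. We use the coordinates of Section 2.2 and assume
$x_0=0$. Put $\varepsilon=r/|r|$ and $f(x)=\varepsilon\tilde F(\varepsilon x)$,
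so that $Z=f^{-1}(r)$. The function $f$ is continuous on $V$ and smooth where
$\bar x\neq0$, with $df=d\tilde F_{\varepsilon x}\in\bar V^*$. Applying
\eqref{legendre} to $\tilde F$ and its dual $F^*|_{\bar V^*}$, we get
$F^*(df)=1$ and $\n^i=x^i/f$ for $i\le m$. All components of $\n$ depend only on
$\bar x$, so Euler's identity gives
\[
\Delta f=\sum_{i=1}^m\frac{\partial}{\partial x^i}\Big(\frac{x^i}{f}\Big)=\frac{m-1}{f}.
\]
Thus $f$ is isoparametric. Here $B(s)=(m-1)/(r+s)$, and \eqref{det} reads
$\prod_a(1-sk_a)=(1+s/r)^{m-1}$. The principal curvatures of $Z$ are therefore
$-1/r$ and $0$, with multiplicities $m-1$ and $n-m$.
\end{proof}

\section{\textbf{The classification in a Randers-Minkowski space}}

Let $F=\alpha+\beta$, where $\alpha$ is a Euclidean norm and $\beta$ is a linear
form with $\|\beta\|_\alpha<1$. The quadratic form $\alpha^2-\beta^2$ is
positive definite, so
\[
\{F\le1\}=\{\alpha^2-\beta^2+2\beta\le1\}
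\]
is a solid ellipsoid. Let $W$ be its center, and give $V$ the inner product
$\langle\cdot,\cdot\rangle$ for which this ellipsoid is $\{y:|y-W|\le1\}$. These
are the navigation data of $F$ (\cite{BRS}). Maximizing a covector over this
ball gives
\begin{equation}\label{dual}
F^*(\xi)=|\xi|+\xi(W).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be a component of a level set of an isoparametric function $f$, and let
$\nu=Df/|Df|$ be its unit normal for $\langle\cdot,\cdot\rangle$. By
\eqref{normal} and \eqref{dual},
\[
\n=\nu+W.
\]
Since $W$ is constant, the eigenvalues of $d\nu$ are $-k_1,\dots,-k_{n-1}$. By
Lemma \ref{constant}, these are constant on the whole level set. If they all
vanish, then $\nu$ is constant on $N$ and $N$ lies in a hyperplane.

Otherwise Theorem \ref{segre} applies. It shows that each $k_a$ equals $-1/r$ or
$0$, and that $P(p-q)=r\nu(p)$ on $N$. Put $x_0=q-rW$, and let $\tilde F$ be
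given by \eqref{Ftilde} for the subspace
$\bar V^*=\{\xi\in V^*:\xi\circ P=\xi\}$, whose dimension is the rank of $P$.
For $p\in N$ and $\xi\in\bar V^*$,
\[
\xi\Big(\frac{p-x_0}{r}\Big)=\xi(\nu(p))+\xi(W)\le|\xi|+\xi(W)=F^*(\xi).
\]
Equality holds for $\xi=\langle\nu(p),\cdot\rangle$, which belongs to $\bar V^*$
because $P\nu(p)=\nu(p)$. Hence $\tilde F((p-x_0)/r)=1$. That is, $N$ lies in
the hypersphere or cylinder \eqref{model}.

In each case $N$ is contained in a connected hypersurface of the stated type. It
is open in that hypersurface, since both have dimension $n-1$. If $N$ is also
closed in $V$, the two coincide.
\end{proof}

\begin{rem}
The Randers hypothesis enters only through \eqref{dual}. A local classification
does need some hypothesis on the norm: in an example of B.~Palmer, reported in
\cite{GM}, a piece of a helicoid has constant anisotropic principal curvatures
$1$ and $-1$.
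\end{rem}

\end{document}
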